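\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Oc{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lower bounds, uniform in the genus, on the maximal number of rational points on curves over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_p(g)$ be the largest number of rational points on a curve of genus $g$ over the prime field $\F_p$. We show that, for almost all primes $p$, the inequality $N_p(g)\ge 1+p+g^{2/3}\sqrt p/\log g$ holds simultaneously for all $g$ with $2\le g\le p^{1/9}$. So the trace of Frobenius over a prime field can exceed square-root cancellation by a power of the genus, even when the genus is very small compared with $p$. The proof uses the first, second and fourth powers of traces of Frobenius on modular curves. Then, using elliptic curves with complex multiplication, we show that for almost all $p$ one has $N_p(g)\ge g^{2/3}p^{1/2-\eps}$ for all $g\le p^{3/2}$.
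\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ be the maximal number of rational points on a curve\footnote{All curves are smooth, projective and absolutely irreducible unless we say otherwise.} of genus $g$ over $\F_q$. The Hasse--Weil bound says that the excess $N_q(g)-q-1$ is at most $2g\sqrt q$. Answering a question of Serre, Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite{BHLR} proved two kinds of lower bounds for it. The excess is at least $(2g-\eps)\sqrt q$ once $q$ is large in terms of $g$ and $\eps$, and it is at least $4\sqrt q-32$ for all $q$ and all $g\ge2$. The first bound is not uniform in the genus, and the second does not grow with it. This leaves the question of how the excess grows when $g$ and $q$ vary together.

Over square fields, the supersingular points of modular and Shimura curves give an excess of order $g\sqrt q$ in suitable large genera \cite{Ihara,TVZ}. This construction is not available over a prime field $\F_p$. There, class field towers give curves of very large genus with $\gg g\log p$ points \cite{Serre}, and there are hyperelliptic curves with $2p+2$ points when $g\ge(p-3)/2$ (see \cite[\S4]{BHLR}). For smaller genus, the random matrix model suggests an answer. The normalized trace of Frobenius of a random curve is close to a standard Gaussian, and one expects about $p^{3g-3}$ curves. So one might guess that for $g>\log p$ the excess has order $\sqrt{g\log p}\,\sqrt p$, which is essentially square-root cancellation among the $2g$ eigenvalues of Frobenius.

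We show that this guess is too small by a power of $g$. In Section~\ref{sec:moments} we prove that for almost all primes $p$ (that is, outside a set of relative density zero),
\begin{equation}\label{eq:intro1}
N_p(g)\ge 1+p+\frac{g^{2/3}}{\log g}\sqrt p\qquad\text{for all $g$ with } 2\le g\le p^{1/9};
\end{equation}
see Theorem~\ref{T:small}. The exponent has a simple origin. The modular curve $X(\ell)$ has genus of order $\ell^3$. Its automorphisms and its Hecke correspondences together split its cohomology into roughly $\ell^2$ distinct two-dimensional pieces, each repeated about $\ell$ times. Square-root cancellation among the pieces leaves a trace of size $\ell^2\sqrt p$. To prove that such a trace occurs, with the right sign, we follow the strategy of sums of powers of traces, which was suggested by Serre and used in \cite[\S3]{BHLR}. Modular curves have no moduli, so we average over $\ell$ and $p$ instead. The tools are Ramakrishnan's tensor product lifting \cite{Ram} and a large sieve in the style of Duke and Kowalski \cite{DK}.

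In Section~\ref{sec:explicit} we reach the same exponent in large genus by a more explicit method. For every $\eps>0$ and almost all $p$,
\begin{equation}\label{eq:intro2}
N_p(g)\ge g^{2/3}p^{1/2-\eps}\qquad\text{for all } g\le p^{3/2};
\end{equation}
see Theorem~\ref{T:large}. In particular, $N_p(g)/g$ is at least a power of $p$ in every genus up to $p^{3/2-\eps}$. As in \cite{Ihara,TVZ}, the points come from elliptic curves whose Frobenius acts as a scalar on torsion points. Here these elliptic curves are ordinary; such curves also appear in Kowalski's study of totally split primes \cite{Kow}. Both theorems pass from modular curves to arbitrary genus through the double covers of \cite{EHKPWZ}.

These results do not determine the order of the excess. They concern almost all primes rather than all of them, and we do not obtain the exponent $2/3$ for $p^{1/9}<g<p^{3/4}$. They also leave open Serre's question \cite[\S4.3]{Serre} of whether $N_q(g)$ stays within a bounded distance of the Hasse--Weil bound for fixed $g$.

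\section{Lower bounds from twists of modular curves}\label{sec:twists}

We begin with the result that lets us increase the genus without losing points.

\begin{lemma}[\cite{EHKPWZ}; see also {\cite[\S4]{BHLR}}]\label{L:cover}
If $C/\F_q$ is a curve of genus $h$, then $N_q(g)\ge\#C(\F_q)$ for every $g\ge4h$.\qed
\end{lemma}

For $m\ge7$, let $X(m)$ be the geometrically connected modular curve of full level $m$. It has good reduction away from $m$. Its degree over the $j$-line is
\[
\delta_m=\#\bigl(\SL_2(\Z/m\Z)/\{\pm1\}\bigr)=\frac{m^3}{2}\prod_{r\mid m}(1-r^{-2}),
\]
where here and below $r$ denotes a prime. Thus $m^3/4\le\delta_m\le m^3/2$. The genus of $X(m)$ is $1+\delta_m/12-\delta_m/(2m)\le m^3/24$. So if $p\nmid m$ and $C/\F_p$ is geometrically isomorphic to $X(m)$, Lemma~\ref{L:cover} gives
\begin{equation}\label{eq:cover}
N_p(g)\ge\#C(\F_p)\qquad\text{for all } g\ge m^3/6.
\end{equation}
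We count the points on such curves in two ways.

\subsection{Hecke eigenvalues}

If $\pi$ is a unitary cuspidal automorphic representation of $\GL_n$ over $\Q$ that is unramified at $p$, we write $\lambda_\pi(p)$ for the sum of its Satake parameters at $p$.

Throughout, $\ell$ and $\ell'$ denote primes that are at least $13$ and congruent to $1$ modulo $4$, and $\chi_\ell$ is the quadratic character modulo $\ell$. Let $\Ac_\ell$ be the set of cuspidal representations $f$ of $\GL_2$ that are holomorphic of weight $2$, have trivial central character, are unramified outside $\ell$, and whose component at $\ell$ has nonzero vectors fixed by $1+\ell M_2(\Z_\ell)$. Let $n_f$ be the dimension of this space of fixed vectors. The component at $\ell$ is a tame principal series, a tame twist of the Steinberg representation, or a supercuspidal of depth zero. Accordingly $n_f$ is $\ell+1$, $\ell$ or $\ell-1$, and in each case the local Langlands parameter is trivial on wild inertia. Every $f\in\Ac_\ell$ is tempered at all places.

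Twisting by $\chi_\ell$ preserves $\Ac_\ell$ and the numbers $n_f$. It has no fixed point, because $\chi_\ell$ is even and a form of weight $2$ can be isomorphic to a nontrivial twist of itself only if the character is odd. Let $\Fc_\ell\subset\Ac_\ell$ be a set of representatives for the pairs $\{f,f\otimes\chi_\ell\}$.

\begin{lemma}\label{L:twist}
Let $f\in\Fc_\ell$ and $f'\in\Fc_{\ell'}$, and suppose $f'\cong f\otimes\psi$ for a character $\psi$. Then $\ell=\ell'$, $f=f'$ and $\psi=1$. In particular, $f$ is not dihedral, and the sets $\Ac_\ell$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Comparing central characters and conductors, we see that $\psi^2=1$ and that $\psi$ is unramified at all primes not dividing $\ell\ell'$. If $\ell=\ell'$, then $\psi\in\{1,\chi_\ell\}$, and the claim follows from the choice of $\Fc_\ell$. If $\ell\ne\ell'$, write $\psi=\chi_\ell^a\chi_{\ell'}^b$. Then $f\otimes\chi_\ell^a\cong f'\otimes\chi_{\ell'}^b$ has weight $2$ and level $1$, which is impossible.
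\end{proof}

For $p\ne\ell$ we define the real number
\begin{equation}\label{eq:T}
T_\ell(p)=\frac12\sum_{f\in\Ac_\ell}n_f\lambda_f(p)=\frac{1+\chi_\ell(p)}{2}\sum_{f\in\Fc_\ell}n_f\lambda_f(p).
\end{equation}

\begin{proposition}\label{P:hecke}
We have $\#\Fc_\ell\asymp\ell^2$. If $p\neq\ell$ and $T_\ell(p)<0$, then
\[
N_p(g)\ge1+p+|T_\ell(p)|\sqrt p\qquad\text{for all } g\ge\ell^3/6.
\]
\end{proposition}

\begin{proof}
Let $Y/\Q$ be the compactified modular curve attached to the group of matrices in $\GL_2(\widehat\Z)$ that are scalar modulo $\ell$. It has good reduction outside $\ell$. It has two geometric components, both isomorphic to $X(\ell)$ and defined over $\Q(\sqrt\ell)$. Its $H^1$ is the direct sum over $f\in\Ac_\ell$ of $n_f$ copies of the two-dimensional Galois representation attached to $f$. Hence $\sum_{f\in\Fc_\ell}n_f$ is the genus of $X(\ell)$, which gives the first claim.

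If $T_\ell(p)<0$, then $\chi_\ell(p)=1$, so both components of the reduction of $Y$ are defined over $\F_p$. By the Eichler--Shimura relation,
\[
\#Y(\F_p)=2(1+p)-2\,T_\ell(p)\sqrt p.
\]
We apply \eqref{eq:cover} to a component that has at least half of these points.
\end{proof}

\subsection{Scalar Frobenius}

Let $h(-\Delta)$ be the class number of the imaginary quadratic order of discriminant $-\Delta$.

\begin{proposition}\label{P:scalar}
Suppose $4p=t^2+\Delta m^2$, where $t$ and $m\ge7$ are integers and $-\Delta<-4$ is a discriminant. Then
\[
N_p(g)\ge h(-\Delta)\,m^3/4\qquad\text{for all } g\ge m^3/6.
\]
\end{proposition}

\begin{proof}
We have $m^2<p$, so $p\nmid m$. Also $t\ne0$ because $m^2\nmid4p$, so $p\nmid t$. Let $\omega=(\Delta+\sqrt{-\Delta})/2$ and $\Oc=\Z[\omega]$. Then
\[
\alpha=\frac{t+m\sqrt{-\Delta}}2=a+m\omega,\qquad a=\frac{t-m\Delta}{2}\in\Z,
\]
has norm $p$. In particular $a^2\equiv p\bmod m$.

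Let $V$ be the Galois module $(\Z/m\Z)^2$ over $\F_p$ on which Frobenius acts as multiplication by $a$. Since $a^2\equiv p$, every perfect alternating pairing $V\times V\to\mu_m$ is Galois-equivariant. Fix one. Let $C/\F_p$ be the compactified moduli space of elliptic curves $E$ with an isomorphism $V\to E[m]$ that takes this pairing to the Weil pairing. Then $C$ is geometrically isomorphic to $X(m)$.

By Deuring's theory (see \cite{Wat}), there are $h(-\Delta)$ ordinary elliptic curves $E/\F_p$, with distinct $j$-invariants, that have endomorphism ring $\Oc$ and Frobenius $\alpha$. On $E[m]$, Frobenius acts as multiplication by $a$. So every symplectic isomorphism $V\to E[m]$ is defined over $\F_p$. Since $\Oc^\times=\{\pm1\}$, each $E$ gives $\delta_m\ge m^3/4$ rational points of $C$. We conclude by \eqref{eq:cover}.
\end{proof}

\section{Lower bounds from powers of traces}\label{sec:moments}

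\begin{theorem}\label{T:small}
There is a set of primes of relative density one such that, for every $p$ in this set and every $g$ with $2\le g\le p^{1/9}$,
\[
N_p(g)\ge1+p+\frac{g^{2/3}}{\log g}\sqrt p.
\]
\end{theorem}

\begin{remark}
Fix $\theta<2/3$ and $\eps>0$. The theorem shows that no bound of the form $\#C(\F_p)\le1+p+g^\theta p^{1/2+o(1)}$ can hold for all curves of genus $g\le p^\eps$, even if $p$ is restricted to an arbitrary set of primes of positive relative density.
\end{remark}

In view of Proposition~\ref{P:hecke}, we need to find, for most $p$ and at every scale, a prime $\ell$ for which $T_\ell(p)$ is negative and nearly as large as $\ell^2$. A mean square estimate for a single $T_\ell$ cannot give this for almost all $p$. We will show that the squares $T_\ell(p)^2$, for different $\ell$, are nearly uncorrelated as $p$ varies, so that they are rarely all small at once. Section~\ref{SS:sieve} gives the orthogonality estimate that we use, and Section~\ref{SS:square} puts $T_\ell(p)^2$ in a form to which it applies.

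\subsection{A large sieve over the primes}\label{SS:sieve}

The next lemma is a variant of the large sieve of Duke and Kowalski \cite{DK}. Sieve weights are inserted, as in \cite{BTZ}, to save the factor $\log x$. We include a proof of the form we need.

We use the following standard facts about Rankin--Selberg $L$-functions (see \cite[Ch.~5]{IK}). Let $\pi$ and $\pi'$ be unitary cuspidal representations of $\GL_n$ and $\GL_{n'}$, with conductors $q_\pi$ and $q_{\pi'}$. The function $L(s,\pi\times\widetilde\pi')$ is entire unless $\pi'\cong\pi\otimes|\det|^{iv}$ for some real $v$. Its conductor $q$ is at most $q_\pi^{n'}q_{\pi'}^{n}$ \cite{BH}. Suppose that it is entire, that $\pi$ and $\pi'$ are tempered everywhere, and that their archimedean components lie in a fixed finite set. Then there is a constant $A$ such that the convexity bound
\begin{equation}\label{eq:convex}
L(s,\pi\times\widetilde\pi')\ll_\eps q^{(1-\re s)/2+\eps}(1+|s|)^{A}
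\end{equation}
holds for $0\le\re s\le1$.

We also fix, for the rest of the paper, a smooth function $W\ge0$ that is supported in $[1/2,3]$ and equals $1$ on $[1,2]$.

\begin{lemma}\label{L:sieve}
Let $0<\eps<1$ and $1\le Q\le x$. Let $\Pi$ be a finite set of cuspidal representations of groups $\GL_n$ with $n\le4$. Assume that they have central characters of finite order and conductors at most $Q$, that they are tempered everywhere, and that their archimedean components lie in a fixed finite set. Then for all complex numbers $c_\pi$,
\[
\sum_{x<p\le2x}\Bigl|\sum_{\pi\in\Pi}c_\pi\lambda_\pi(p)\Bigr|^2
\ll_\eps\Bigl(\frac{x}{\log x}+\#\Pi\cdot Q^2x^{1/2+\eps}\Bigr)\sum_{\pi\in\Pi}|c_\pi|^2.
\]
\end{lemma}

\begin{proof}
Put $\eta=\eps/10$ and $R=x^\eta$. Choose a smooth real function $\phi$, supported in $[-1,1]$, with $\phi(0)=1$, and set
\[
\nu(n)=\Bigl(\sum_{k\mid n}\mu(k)\,\phi\Bigl(\frac{\log k}{\log R}\Bigr)\Bigr)^2.
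\]
Then $\nu(p)=1$ for all primes $p>x$. Put $b_\pi(n)=\prod_{r\mid n}\lambda_\pi(r)$ if $n$ is squarefree and prime to $q_\pi$, and $b_\pi(n)=0$ otherwise. We have $|b_\pi(r)|\le4$. By positivity, the sum in the statement is at most
\[
\sum_{\pi,\pi'}c_\pi\overline{c_{\pi'}}\,G(\pi,\pi'),\qquad
G(\pi,\pi')=\sum_nW(n/x)\,\nu(n)\,b_\pi(n)\overline{b_{\pi'}(n)}.
\]
So it is enough to prove that $G(\pi,\pi)\ll x/\log x$, and that $G(\pi,\pi')\ll Q^2x^{1/2+\eps}$ when $\pi\ne\pi'$.

For the first bound, write $\phi(u)=\int\widehat\phi(v)e^{-iuv}\,dv$, where $\widehat\phi$ decreases rapidly. The sum over $k$ in the definition of $\nu(n)$ equals $\int\widehat\phi(v)\prod_{r\mid n}(1-r^{-iv/\log R})\,dv$. By the Cauchy--Schwarz inequality,
\[
\nu(n)\ll\int|\widehat\phi(v)|\prod_{r\mid n}\kappa_v(r)\,dv,\qquad
\kappa_v(r)=\min\Bigl(4,\frac{v^2\log^2r}{\log^2R}\Bigr).
\]
Splitting the primes at $R^{1/(2+|v|)}$ and using Mertens' estimates, we get
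\[
\sum_{r\le3x}\frac{\kappa_v(r)}{r}\le4\log(2+|v|)+O_\eps(1).
\]
A multiplicative function $F\ge0$ that is supported on squarefree integers and has $F(r)\le64$ satisfies
\[
\sum_{n\le y}F(n)\ll\frac{y}{\log y}\exp\Bigl(\sum_{r\le y}\frac{F(r)}{r}\Bigr)
\]
by \cite[Th.~01]{HT}. Taking $F(r)=16\kappa_v(r)$, we obtain
\[
G(\pi,\pi)\ll\frac{x}{\log x}\int|\widehat\phi(v)|\,(2+|v|)^{64}\,dv\ll\frac{x}{\log x}.
\]

Now let $\pi\ne\pi'$. Expanding the square in $\nu$ writes $G(\pi,\pi')$ as a combination, with bounded coefficients, of at most $R^2$ sums
\begin{equation}\label{eq:inner}
\sum_{n\equiv0\bmod k}W(n/x)\,b_\pi(n)\overline{b_{\pi'}(n)},
\end{equation}
where $k\le R^2$ is squarefree. Comparing Euler factors, we find
\[
\sum_{n\equiv0\bmod k}\frac{b_\pi(n)\overline{b_{\pi'}(n)}}{n^s}=L(s,\pi\times\widetilde\pi')\,H_k(s).
\]
In the half-plane $\re s\ge1/2+\eta$, the factor of $H_k$ at $r$ is $1+O(r^{-1-2\eta})$ if $r\nmid kq_\pi q_{\pi'}$, and is $O(1)$ otherwise. So $H_k$ is holomorphic and $O(x^\eta)$ there. The $L$-function is entire, because $\pi\neq\pi'$ and the central characters have finite order. Its conductor is at most $Q^8$. We apply Mellin inversion to \eqref{eq:inner}, move the contour to $\re s=1/2+\eta$, and use \eqref{eq:convex}. This shows that \eqref{eq:inner} is $O(Q^2x^{1/2+2\eta})$. Hence $G(\pi,\pi')\ll Q^2x^{1/2+4\eta}$.
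\end{proof}

\subsection{The square of the trace}\label{SS:square}

We need the following results. Let $f$ and $f'$ be non-dihedral cuspidal representations of $\GL_2$ with trivial central character.
\begin{enumerate}
\item[(a)] The symmetric square $\Sym^2f$ is a cuspidal representation of $\GL_3$ \cite{GJ}.
\item[(b)] If $f'$ is not a twist of $f$, the tensor product $f\boxtimes f'$ is a cuspidal representation of $\GL_4$ \cite[Th.~M]{Ram}.
\item[(c)] If $\Sym^2f\cong\Sym^2f'$, then $f'$ is a twist of $f$ \cite[Th.~4.1.2]{Ram}.
\item[(d)] The cuspidal constituents of an isobaric sum are determined by its Satake parameters at almost all primes \cite{JS}.
\end{enumerate}
The liftings in (a) and (b) are compatible with the local Langlands correspondence at every place.

\begin{lemma}\label{L:square}
For each $\ell$ there are a number $V_\ell\asymp\ell^4$, a set $\Pi_\ell$ of cuspidal representations, and real numbers $c_\pi$ such that, for all $p\ne\ell$,
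\[
T_\ell(p)^2=V_\ell+U_\ell(p),\qquad U_\ell(p)=\sum_{\pi\in\Pi_\ell}c_\pi\lambda_\pi(p).
\]
We have $\#\Pi_\ell\ll\ell^4$ and $\sum_{\pi\in\Pi_\ell}c_\pi^2\ll\ell^8$. The members of $\Pi_\ell$ satisfy the hypotheses of Lemma~\textup{\ref{L:sieve}} with $Q=\ell^4$, and the sets $\Pi_\ell$ are pairwise disjoint.
\end{lemma}

\begin{proof}
We have $\lambda_f(p)^2=1+\lambda_{\Sym^2f}(p)$ and $\lambda_f(p)\lambda_{f'}(p)=\lambda_{f\boxtimes f'}(p)$. Squaring \eqref{eq:T} gives
\[
T_\ell(p)^2=\frac{1+\chi_\ell(p)}2\Bigl(\sum_{f}n_f^2+\sum_fn_f^2\lambda_{\Sym^2f}(p)+2\sum_{\{f,f'\}}n_fn_{f'}\lambda_{f\boxtimes f'}(p)\Bigr),
\]
where $f$ runs over $\Fc_\ell$ and $\{f,f'\}$ runs over its two-element subsets. Put $V_\ell=\frac12\sum_fn_f^2$. Then $V_\ell\asymp\ell^4$ by Proposition~\ref{P:hecke}. Let $\Pi_\ell$ consist of
\[
\chi_\ell,\qquad(\Sym^2f)\otimes\chi,\qquad(f\boxtimes f')\otimes\chi\qquad(\chi\in\{1,\chi_\ell\}).
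\]
These representations are cuspidal by (a), (b) and Lemma~\ref{L:twist}. They are tempered, their central characters have order at most $2$, and their archimedean components lie in a finite set that does not depend on $\ell$. They are unramified outside $\ell$. At $\ell$ their parameters are tame and have dimension at most $4$, so their conductors divide $\ell^4$.

We next look for coincidences in these lists, allowing $\ell$ to vary. The central character of $(\Sym^2f)\otimes\chi$ is $\chi$. So this representation determines $\Sym^2f$, and hence determines $\ell$ and $f$, by (c) and Lemma~\ref{L:twist}. The exterior square of the Satake class of $(f\boxtimes f')\otimes\chi$ is the Satake class of $\Sym^2f\boxplus\Sym^2f'$. So by (d), (c) and Lemma~\ref{L:twist}, this representation determines $\ell$ and $\{f,f'\}$.

It follows that the sets $\Pi_\ell$ are disjoint and that no representation is listed more than twice. The coefficient of $\chi_\ell$ is $V_\ell$, and each of the other $O(\ell^4)$ coefficients is $O(\ell^2)$. This gives the bound on $\sum c_\pi^2$.
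\end{proof}

\subsection{Finding a large negative trace}

\begin{proposition}\label{P:negative}
There are absolute constants $c>0$ and $j_1$ with the following property. Let $j\ge j_1$ be an integer, put $L=2^j$, and let $x\ge L^{26}$. Then for all but $O(j^{-3/2}x/\log x)$ primes $p\in(x,2x]$ there is an $\ell\in(L,2L]$ with
\[
T_\ell(p)\le-c\,j^{-3/4}L^2.
\]
The implied constant is absolute.
\end{proposition}

\begin{proof}
Put $B=j^{3/2}$ and $J=j^4$. If $j_1$ is large enough, we can choose $J$ primes $\ell\equiv1\bmod4$ in $(L,2L]$. All sums over $\ell$ below run over these primes.

We apply Lemma~\ref{L:sieve}, with $Q=(2L)^4$ and $\eps=1/30$, to $\bigcup_\ell\Ac_\ell$, to $\bigcup_\ell\Pi_\ell$, and to each $\Pi_\ell$. In every case $\#\Pi\cdot Q^2\ll JL^{12}\ll x^{6/13}\log^4x$. Since $\frac6{13}+\frac12+\frac1{30}<1$, the term $x/\log x$ dominates. Summing over $x<p\le2x$, we get
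\[
\sum_p\Bigl(\sum_\ell T_\ell(p)\Bigr)^2\ll\frac{JL^4x}{\log x},\qquad
\sum_p\Bigl(\sum_\ell U_\ell(p)\Bigr)^2\ll\frac{JL^8x}{\log x},\qquad
\sum_p\sum_\ell U_\ell(p)^2\ll\frac{JL^8x}{\log x}.
\]
Therefore all but $O(x/(B\log x))$ of these primes satisfy
\begin{equation}\label{eq:good}
\Bigl|\sum_\ell T_\ell(p)\Bigr|\le\sqrt{BJ}\,L^2,\qquad
\Bigl|\sum_\ell U_\ell(p)\Bigr|\le\sqrt{BJ}\,L^4,\qquad
\sum_\ell U_\ell(p)^2\le BJL^8.
\end{equation}
Fix such a prime and drop it from the notation. We have $T_\ell^2=V_\ell+U_\ell$ with $V_\ell\asymp L^4$, and $B/J$ is small. So the last two inequalities in \eqref{eq:good} give
\[
\sum_\ell T_\ell^2\gg JL^4,\qquad\sum_\ell T_\ell^4\ll BJL^8.
\]
By H\"older's inequality,
\[
\sum_\ell|T_\ell|\ge\Bigl(\sum_\ell T_\ell^2\Bigr)^{3/2}\Bigl(\sum_\ell T_\ell^4\Bigr)^{-1/2}\gg\frac{JL^2}{\sqrt B}.
\]
On the other hand, the first inequality in \eqref{eq:good} says that $|\sum_\ell T_\ell|\le j^{-1/2}JL^2/\sqrt B$. If $j_1$ is large enough, it follows that
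\[
\sum_\ell\bigl(|T_\ell|-T_\ell\bigr)\gg\frac{JL^2}{\sqrt B}.
\]
Hence one of the $J$ numbers $T_\ell$ is at most $-cL^2/\sqrt B$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:small}}]
Call a prime $p$ bad if the inequality of the theorem fails for some $g$ with $2\le g\le p^{1/9}$. Fix a large integer $j_0\ge j_1$, put $g_0=8^{j_0+1}$, and let $x$ be large in terms of $j_0$. From the primes in $(x,2x]$, remove the exceptions to Proposition~\ref{P:negative} for every $j\ge j_0$ with $2^{26j}\le x$. This removes $O(j_0^{-1/2}x/\log x)$ primes. We claim that no remaining prime $p$ is bad.

Suppose first that $2\le g<g_0$. By \cite[Cor.~2.3]{BHLR}, we have $N_p(g)\ge1+p+(2g-1)\sqrt p$ once $x$ is large in terms of $g_0$. This suffices, since $2g-1\ge g^{2/3}/\log g$.

Now suppose that $g_0\le g\le p^{1/9}$. Let $L=2^j$ be the largest power of $2$ with $(2L)^3\le g$. Then $j_0\le j\le\log g$ and $g^{1/3}/4<L\le x^{1/27}$. Proposition~\ref{P:negative} gives a prime $\ell\le2L$ with $T_\ell(p)\le-cj^{-3/4}L^2$. Since $\ell^3\le g$, Proposition~\ref{P:hecke} shows that
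\[
N_p(g)\ge1+p+\frac{c}{16}\,\frac{g^{2/3}}{(\log g)^{3/4}}\sqrt p.
\]
This implies the required inequality if $j_0$ is so large that $c(\log g_0)^{1/4}\ge16$.

Thus the proportion of bad primes in $(x,2x]$ has upper limit $O(j_0^{-1/2})$ as $x\to\infty$. Since $j_0$ is arbitrary, this proportion tends to zero.
\end{proof}

\section{Lower bounds from complex multiplication}\label{sec:explicit}

When $m$ is somewhat larger than $p^{1/4}$, a single isogeny class can supply more than $p$ points in Proposition~\ref{P:scalar}. No cancellation then needs to be controlled, and we get a power saving in the number of exceptional primes.

\begin{theorem}\label{T:large}
For every $\eps>0$ there is a $\delta>0$ such that all but $O_\eps(x^{1-\delta})$ primes $p\le x$ satisfy
\[
N_p(g)\ge g^{2/3}p^{1/2-\eps}\qquad\text{for every } g\le p^{3/2}.
\]
\end{theorem}

\begin{remark}
For example, for almost all $p$ there is a curve of genus $p$ over $\F_p$ with at least $p^{7/6-\eps}$ points. The theorem says nothing for $g\le p^{3/4}$, where its bound is smaller than $p+1$.
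\end{remark}

To apply Proposition~\ref{P:scalar}, we need solutions of $4p=t^2+\Delta m^2$ with $m$ of prescribed size. Fix $0<\eta<1/100$ and let $x$ be large. We say that a prime $p\in(x,2x]$ is \emph{represented at scale $M$} if
\[
4p=t^2+\Delta m^2,\qquad M/2\le m\le3M,\qquad\Delta\ge x/(2M^2),
\]
for some integers $t,m$ and some discriminant $-\Delta$. When $M$ is below $x^{1/3}$ we average over $m$, and when it is above $x^{1/3}$ we average over $\Delta$. In this section, implied constants may depend on $\eta$.

\subsection{Small conductors}

We write $e(u)=e^{2\pi iu}$. Zhao's large sieve for square moduli \cite{Zhao}, in its dual form, says that for $K\le x$ and all complex numbers $c_{a,m}$,
\begin{equation}\label{eq:zhao}
\sum_{x<n\le2x}\Bigl|\sum_{m\le K}\ \sum_{\substack{a\bmod m^2\\(a,m)=1}}c_{a,m}\,e\Bigl(\frac{an}{m^2}\Bigr)\Bigr|^2
\le x^{o(1)}\bigl(K^3+xK^{1/2}+x^{1/2}K^2\bigr)\sum_{a,m}|c_{a,m}|^2.
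\end{equation}

\begin{lemma}\label{L:smallM}
If $x^{1/4}\le M\le x^{1/3-\eta}$, then all but $O(x^{1-\eta/2})$ primes $p\in(x,2x]$ are represented at scale $M$.
\end{lemma}

\begin{proof}
Let $m$ run over the primes in $(M,2M]$, and let $t$ run from $1$ to $t_0=\lfloor\sqrt x/2\rfloor$. Let $R(n)$ be the number of pairs $(m,t)$ with $t^2\equiv n\bmod m^2$. If $R(p)>0$, then $p=t^2+dm^2$ with $d\ge3x/(16M^2)$. So $p$ is represented at scale $M$, with $\Delta=4d$.

We have
\[
R(n)=\sum_m\sum_{a\bmod m^2}c_{a,m}\,e\Bigl(\frac{an}{m^2}\Bigr),\qquad
c_{a,m}=\frac1{m^2}\sum_te\Bigl(-\frac{at^2}{m^2}\Bigr).
\]
The terms with $a=0$ contribute $R_0=t_0\sum_mm^{-2}\asymp\sqrt x/(M\log M)$.

By Parseval's identity, $m^2\sum_a|c_{a,m}|^2$ is the number of pairs $(t,t')$ with $t^2\equiv t'^2\bmod m^2$. If $m\nmid t$, then $t'\equiv\pm t\bmod m^2$, which forces $t'=t$ because $2t_0<m^2$. There are at most $(t_0/m)^2\le t_0$ pairs with $m\mid t$. Hence $\sum_{a,m}|c_{a,m}|^2\le2R_0$.

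We apply \eqref{eq:zhao} to the terms with $m\nmid a$. The other nonzero frequencies are reduced fractions with denominator $m$, and for these the classical large sieve \cite[Ch.~7]{IK} gives the smaller constant $O(x+M^2)$. Thus
\[
\sum_{x<n\le2x}\bigl(R(n)-R_0\bigr)^2\le x^{o(1)}\bigl(M^3+xM^{1/2}+x^{1/2}M^2\bigr)R_0.
\]
Dividing by $R_0^2$, we see that the number of $n\in(x,2x]$ with $R(n)=0$ is at most
\[
x^{o(1)}\bigl(x^{-1/2}M^4+x^{1/2}M^{3/2}+M^3\bigr)\le x^{1-3\eta/2+o(1)}.\qedhere
\]
\end{proof}

\subsection{Large conductors}

\begin{lemma}\label{L:largeM}
If $x^{1/3+\eta}\le M\le x^{1/2-\eta}$, then all but $O(x^{1-\eta/2})$ primes $p\in(x,2x]$ are represented at scale $M$.
\end{lemma}

\begin{proof}
Put $D=x/M^2$, so that $x^{2\eta}\le D\le x^{1/3-2\eta}$. Let $d$ run over the primes in $(D,2D]$ that are congruent to $3$ modulo $4$. Let $\chi_{-d}$ and $h_d$ be the quadratic character and the class number of $\Q(\sqrt{-d})$. The number $h_d$ is odd, and $h_d=D^{1/2}x^{o(1)}$ by Siegel's theorem.

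For $w\in\{0,2\}$, let $\Psi_{d,w}$ be the set of the $h_d$ unramified Hecke characters $\psi$ of $\Q(\sqrt{-d})$ with $\psi((\alpha))=(\alpha/|\alpha|)^w$. The numbers $\lambda_\psi(n)=\sum_{N\mathfrak a=n}\psi(\mathfrak a)$ are real. By orthogonality,
\[
\rho_d(n):=\frac1{h_d}\Bigl(\sum_{\psi\in\Psi_{d,0}}\lambda_\psi(n)-2\sum_{\psi\in\Psi_{d,2}}\lambda_\psi(n)\Bigr)
=\sum_{(\alpha):\,N\alpha=n}\bigl(4\sin^2(\arg\alpha)-1\bigr),
\]
where the last sum is over principal integral ideals. If $\rho_d(p)>0$, there is an $\alpha=(t+m\sqrt{-d})/2$ of norm $p$ with $m>0$ and $p<dm^2\le4p$. Then $M^2/2<m^2<8M^2$, and $p$ is represented at scale $M$, with $\Delta=d$. So it suffices to bound the number of $p$ with $\sum_d\rho_d(p)\le0$.

Let $E_d(n)$ be $\rho_d(n)$ with the term of the trivial character removed. Then
\begin{equation}\label{eq:three}
\sum_d\rho_d(p)=\sum_d\frac1{h_d}+\sum_d\frac{\chi_{-d}(p)}{h_d}+\sum_dE_d(p).
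\end{equation}
The first sum on the right is $D^{1/2}x^{o(1)}$. For the second, the large sieve for Dirichlet characters gives
\begin{equation}\label{eq:second}
\sum_{x<n\le2x}\Bigl(\sum_d\frac{\chi_{-d}(n)}{h_d}\Bigr)^2\ll(x+D^2)\sum_d\frac1{h_d^2}\le x^{1+o(1)}.
\end{equation}
For the third, we add a variable $k\ge1$ and use positivity:
\begin{equation}\label{eq:third}
\sum_{x<n\le2x}\Bigl(\sum_dE_d(n)\Bigr)^2\le\sum_{n,k}W\Bigl(\frac{nk^2}x\Bigr)\Bigl(\sum_d\chi_{-d}(k)E_d(n)\Bigr)^2.
\end{equation}
We expand the square as a sum over pairs $(d,d')$.

Suppose first that $d=d'$. Let $r_d(n)$ be the number of principal ideals of norm $n$, and let $\tau$ be the divisor function. Then $r_d(n)\le\tau(n)$ and $|E_d(n)|\le3r_d(n)+\tau(n)/h_d$. So $E_d(n)^2\le x^{o(1)}(r_d(n)+1/h_d)$ for $n\le3x$. Counting lattice points gives $\sum_{n\le y}r_d(n)\ll y/\sqrt d+\sqrt y$. Taking $y=3x/k^2$ and summing over $k$ and $d$, we find that these terms contribute at most $x^{1+o(1)}D^{1/2}$.

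Now suppose that $d\ne d'$. Since $h_d$ is odd, no nontrivial class group character is real. So each character $\psi$ occurring in $E_d$ gives a cuspidal newform $\theta_\psi$ of weight $1$ or $3$, level $d$ and character $\chi_{-d}$. If $\psi'$ occurs in $E_{d'}$, then the levels are coprime and
\[
\sum_{n,k}\frac{\lambda_\psi(n)\lambda_{\psi'}(n)\,\chi_{-d}(k)\chi_{-d'}(k)}{(nk^2)^s}=L(s,\theta_\psi\times\theta_{\psi'}).
\]
This function is entire and has conductor $(dd')^2$. By Mellin inversion, and \eqref{eq:convex} on the line $\re s=0$, the corresponding sum weighted by $W(nk^2/x)$ is at most $D^2x^{o(1)}$ in absolute value. The coefficients of the $\lambda_\psi$ in $E_d$ have total absolute value at most $3$. So the pairs with $d\ne d'$ contribute at most $D^4x^{o(1)}$.

Thus \eqref{eq:third} is at most $x^{o(1)}(xD^{1/2}+D^4)$. If \eqref{eq:three} is not positive, then one of its last two sums is at least half as large as the first in absolute value. By \eqref{eq:second} and the bound just proved, the number of such $p$ is at most
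\[
x^{o(1)}\bigl(xD^{-1/2}+D^3\bigr)\le x^{1-\eta+o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:large}}]
We may assume that $\eps<1/20$, and we take $\eta=\eps/6$. By a dyadic decomposition, it is enough to consider primes $p\in(x,2x]$ with $x$ large. Let $\mathcal M$ be the set of powers of $2$ in
\[
[x^{1/4},x^{1/3-\eta}]\cup[x^{1/3+\eta},x^{1/2-\eta}].
\]
By Lemmas~\ref{L:smallM} and~\ref{L:largeM}, all but $O(x^{1-\eta/2}\log x)$ primes $p\in(x,2x]$ are represented at every scale $M\in\mathcal M$. Fix such a prime.

If $g\le40x^{3/4}$, then Lemma~\ref{L:cover}, applied to the projective line, gives $N_p(g)\ge p+1\ge g^{2/3}p^{1/2-\eps}$.

If $40x^{3/4}<g\le p^{3/2}$, let $M$ be the largest element of $\mathcal M$ with $5M^3\le g$. Then $M\gg g^{1/3}x^{-2\eta}$. Write $4p=t^2+\Delta m^2$ at scale $M$. We have $m\ge7$, $\Delta>4$ and $m^3/6\le g$. Siegel's theorem and the class number formula for orders give $h(-\Delta)\gg\Delta^{1/2-\eta}\gg x^{1/2-\eta}/M$. By Proposition~\ref{P:scalar},
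\[
N_p(g)\gg x^{1/2-\eta}M^2\gg g^{2/3}x^{1/2-5\eta}.
\]
Since $5\eta<\eps$, this proves the theorem.
\end{proof}

\subsection{Remarks on the remaining cases}

The two methods give the same quantity $g^{2/3}\sqrt p$. In Section~\ref{sec:moments} it is the typical size of the trace on a twist of $X(m)$, and in this section it is the contribution of a single isogeny class. We expect the excess to be at least $g^{2/3-o(1)}\sqrt p$ between $p^{1/9}$ and $p^{3/4}$ as well, but we have not proved this. The exponent $1/9$ is not optimized. However, Proposition~\ref{P:negative} involves about $L^4$ representations of $\GL_4$, so to reach $g=p^{3/4}$, where $L$ is about $p^{1/4}$, the same argument would need an essentially optimal large sieve for this family.

Removing the exceptional primes is a separate problem. For an individual prime $p$, our argument does not exclude the possibility that the traces $T_\ell(p)$ vanish for all $\ell$ up to a small power of $p$.

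\end{document}
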